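\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\smallskip\emph{#1:} }{\hfill$\square$\par\smallskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Competitive Optimality of Good-Turing Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symbol from an arbitrarily large alphabet must be assigned to one of $d$ classes on the basis of $n$ labeled examples. We determine how closely a classifier that knows nothing about the distribution can approach an oracle that knows it up to the names of the symbols. Up to absolute constants, the minimax regret is $d^{-1/2}n^{-1/(d+1)}$ for $d\le\log n$, and we also find its order for every larger $d$. For two classes the answer is $n^{-1/3}$, which closes the gap between the exponents $1/5$ and $1/3$ left by Acharya, Jafarpour, Orlitsky, and Suresh. The optimal rate is attained by a smoothed Good-Turing estimator. The same estimator attains the optimal order of regret in every nontrivial decision problem with finitely many classes and actions.
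\end{abstract}

\section{Introduction}

Probabilities over large alphabets are usually estimated in order to make a decision. One may wish to attribute a word to an author, to tag it with a part of speech, or to predict the word that follows it. In each case the data are pairs consisting of a symbol and a class, and the task is to guess the class of a new symbol. If that symbol has been observed many times, a majority vote among its occurrences is nearly optimal.

For rare symbols the vote can be poor. If the new symbol has never been observed, there are no votes at all. Yet the data may be very informative: when almost all symbols that appeared exactly once came from the first class, an unseen symbol probably does too. The Good-Turing estimator~\cite{Good} makes this reasoning quantitative.

Wagner, Viswanath, and Kulkarni~\cite{WVK06} proved that this estimator is strongly consistent in the regime in which all symbols are rare. They observed that the quantities it estimates are governed by the \emph{shadow} of the distribution, that is, by the probabilities without the names of the symbols. They also noted that it succeeds without estimating the shadow, and that other tasks might admit no such shortcut. Classification in the same regime was taken up in~\cite{WVK11,Kelly}. Behind this work lies a question that can be asked of any distribution: how much worse are our decisions because we do not know the shadow?

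Acharya, Jafarpour, Orlitsky, and Suresh~\cite{AJOS} posed this question for two classes. They constructed a classifier whose error probability is within $n^{-1/5}$ of the oracle's, and showed that no classifier can guarantee better than $n^{-1/3}$, both up to logarithmic factors. To our knowledge these are still the best bounds, and no sharp rate was known for any number of classes. The same oracle has been studied for classifying long strings~\cite{ADJOPS} and for estimating a single distribution~\cite{OS,VV}. For the latter problem under Kullback-Leibler loss, Han, Niles-Weed, Shen, and Wu~\cite{HNSW} attained the optimal regret $n^{-2/3}$ up to logarithmic factors by estimating the shadow with nonparametric maximum likelihood. A competitive analysis of bigram smoothing appears in~\cite{FOOP}.

We answer the question for every number of classes $d\ge2$. Let
\begin{equation}\label{rate}
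\rho=\rho(n,d):=
\begin{cases}
d^{-1/2}\,n^{-1/(d+1)}, & d\le\log n,\\[4pt]
\min\Big\{1,\sqrt{\dfrac{\log(2+d/\log n)}{\log n}}\Big\}, & d>\log n.
\end{cases}
\end{equation}
We show that the minimax regret of classification lies between two absolute constant multiples of $\rho$. No assumption is made on the distribution or on the size of the alphabet. In particular, the regret is $\Theta(n^{-1/3})$ for two classes, and it tends to zero if and only if $d=n^{o(1)}$. Thus the oracle cannot be matched in next-word prediction once the vocabulary grows like a power of the length of the corpus.

The upper bound is not specific to classification. We construct one smoothed Good-Turing estimator such that, for every set of payoff vectors, acting as if the estimate were true incurs regret $O(\rho)$ times the diameter of the set. For every fixed finite set of actions, none of which is always best, the resulting order $n^{-1/(d+1)}$ is optimal. In all of these problems, therefore, the shadow need not be estimated.

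The exponent has a simple explanation. About $n/k$ symbols can occur $k$ times each, and their vectors of class counts are accurate to about $\sqrt k$. At this resolution, only about $k^{(d-1)/2}$ distinct vectors lie near a decision boundary. Symbols can learn from one another while $n/k$ exceeds $k^{(d-1)/2}$. Beyond that point one uses the majority vote, at a cost of $k^{-1/2}$.

Several of our tools have antecedents. Comparing the oracle with a rule that looks at one symbol at a time is a classical strategy in compound decision theory~\cite{Robbins,HR,GR}, and it is also the strategy of~\cite{HNSW}. Our comparison rests on H\'ajek's projection inequality~\cite{Hajek}. Smoothing was recommended by Good~\cite{Good}, linear smoothing of the Good-Turing formula was analyzed in~\cite{AJOS}, and Fourier kernels were used for empirical Bayes estimation in~\cite{Zhang}. The aim of serving all losses with one estimate appears, for a different benchmark, in~\cite{Omni}. Our converse combines random coding with the idea, from~\cite{AJOS,ADJOPS}, of symbols that the oracle can recognize by their counts.

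Section~\ref{prelim} gives the model and the estimator. Section~\ref{oracle} shows that the oracle is little better than a certain deterministic rule. Section~\ref{upper} shows that the estimator is little worse than that rule, and Section~\ref{lower} proves the converse. The last section describes what remains open.

\section{Preliminaries}\label{prelim}

Let $P$ be a distribution on $\mathbb N\times\{1,\ldots,d\}$. The first coordinate is the symbol and the second is its class. We observe $n$ i.i.d.\ pairs from $P$, followed by the symbol of one more independent pair.

Logarithms are natural, and $n$ is assumed to exceed an absolute constant. The letter $C$ denotes absolute constants whose values may change. For a vector $y$, we write $|y|$ for its $\ell^1$ norm and $\|y\|$ for its Euclidean norm. The standard basis of $\R^d$ is $e_1,\ldots,e_d$. We shall often use the fact that $\rho\ge n^{-1/3}/2$.

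\subsection{Decision Rules}

A decision problem is a compact set $G\subset\R^d$ of actions. The action $g$ earns $g_l$ when the true class is $l$. Classification is the case $G=\{e_1,\ldots,e_d\}$, for which the Euclidean diameter $\diam G$ is $\sqrt2$.

For $y\in\R^d$, fix an action $g(y)\in G$ that maximizes $\ip{g}{y}$, and let $F(y)$ be the maximum. For $g\in\conv G$, put
\[
\ell(y,g):=F(y)-\ip{g}{y}\ge0 .
\]
This function is convex and positively homogeneous in $y$. If $\diam G\le1$, it is $1$-Lipschitz in $y$, and
\begin{equation}\label{lip}
\ell(u,g)\le|u|,\qquad \ell(u,g(y))\le\|u-y\| .
\end{equation}

A rule $\psi$ uses the sample, and possibly randomization, to assign an action $\psi(i)$ to each symbol $i$. Its \emph{excess risk} is
\[
\cE_n(\psi,P):=\sum_i E\,\ell\big(P(i,\cdot),\psi(i)\big).
\]
In classification, this is the error probability minus the Bayes error probability.

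\subsection{Shadows and Regret}

The shadow of $P$ is the multiset of its nonzero rows $P(i,\cdot)$. A rule is \emph{symmetric} if the law of its action is unchanged when one permutation of $\mathbb N$ is applied to both the sample and the new symbol. The excess risk of such a rule depends only on the shadow. The oracle of~\cite{AJOS} uses the best symmetric rule for the true shadow.

\begin{defn}
Let $\cE_n^*(P)$ be the infimum of $\cE_n(\psi,P)$ over symmetric rules. The \emph{minimax regret} of $G$ is
\[
R_n(G):=\inf_\psi\sup_P\big[\cE_n(\psi,P)-\cE_n^*(P)\big],
\]
where the infimum is over all rules.
\end{defn}

\subsection{Total Probabilities}

Most of the analysis uses a sample of Poisson size with mean $N\in[n/2,2n]$. Put $u_i=NP(i,\cdot)$, so that $\sum_i|u_i|=N$. Let $W_i\in\mathbb Z_+^d$ count the occurrences of symbol $i$ in each class. The $W_{il}$ are independent Poisson variables with means $u_{il}$.

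We call the elements $c$ of $\mathbb Z_+^d$ \emph{cells}, and write $p_i(c)=\Pr(W_i=c)$. Then
\begin{equation}\label{shift}
u_{il}\,p_i(c)=(c_l+1)\,p_i(c+e_l).
\end{equation}
Let $\varphi(c)$ be the number of symbols with $W_i=c$. The total probability of these symbols, scaled by $N$, and its Good-Turing estimate are the vectors given by
\[
\xi(c):=\sum_{i:W_i=c}u_i,\qquad \zeta_l(c):=(c_l+1)\varphi(c+e_l).
\]
By~(\ref{shift}), both have mean $T(c):=\sum_ip_i(c)u_i$.

For nonnegative vectors $y$ and $y'$, define
\[
\delta(y,y'):=\Big(\sum_l\big(\sqrt{y_l}-\sqrt{y'_l}\big)^2\Big)^{1/2},
\qquad v(y):=\prod_l\sqrt{1+y_l}.
\]
The metric $\delta$ measures distance in units of the Poisson noise. Roughly speaking, $v(y)$ is the number of cells over which a Poisson vector with mean $y$ is spread.

\subsection{The Smoothed Good-Turing Estimator}

The estimator involves absolute constants $A\ge32$ and $\gamma_0,\gamma_1,\gamma_2\in(0,1)$, which are chosen in Lemmas~\ref{rare} and~\ref{budget}. If $d\le\gamma_1\log n$, let
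\[
k_*=\lceil300A\log n\rceil,\qquad\Lambda=\gamma_0\,d\,n^{2/(d+1)}.
\]
Otherwise, let
\[
k_*=\Lambda=\big\lfloor\gamma_2\log n/\log(2+d/\log n)\big\rfloor.
\]
A cell is \emph{rare} if $|c|\le k_*$, \emph{frequent} if $|c|>\max(k_*,\Lambda)$, and \emph{intermediate} otherwise. Every frequent cell satisfies $|c|\ge1/(C\rho^2)$.

Intermediate cells occur only when $d\le\gamma_1\log n$, and we divide them into shells. For $j\ge0$, set
\[
k=2^{-j}\Lambda,\qquad r=A(d+j).
\]
Shell $j$ consists of the intermediate cells with $k/2<|c|\le k$. A nonempty shell has $k>k_*$ and $j\le\log_2n$, so
\begin{equation}\label{kr}
Ad\le r\le3A\log n\le k/100 .
\end{equation}
For $c$ in this shell, define a norm and a box by
\[
b_l=3r\sqrt{1+c_l},\qquad\|y\|_c=\max_l|y_l|/b_l,\qquad
U(c)=\{y\in\R_+^d:\|y-c\|_c\le1\}.
\]

We next define a smoothing kernel. Let $dt$ be the uniform probability measure on the torus $(\R/2\pi\mathbb Z)^d$, and put
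\[
Q_y(t)=\sum_ly_l\sin^2(t_l/2),\qquad\Omega_c=\{t:Q_c(t)\le9r\}.
\]
With $m_l=\lfloor c_l/2\rfloor$, define for $x\in\mathbb Z^d$
\[
\Gamma_c(x)=\int_{\Omega_c}e^{\ii\ip{t}{x}}dt,\qquad
B_c(x)=\prod_l\frac{\binom{2m_l}{m_l+x_l}}{\binom{2m_l}{m_l}},\qquad
K_c(x)=B_c(x)\Gamma_c(x).
\]
Thus $K_c$ is a real low-pass filter with a binomial window. It vanishes unless $|x_l|\le c_l/2$ for all $l$. The smoothed statistics are the following sums over the cells $w$ in that window:
\[
\hat T(c)=\sum_wK_c(w-c)\zeta(w),\qquad\hat\Phi(c)=\sum_wK_c(w-c)\varphi(w).
\]

\begin{defn}
The \emph{smoothed Good-Turing estimator} is
\[
\hat\mu(c):=
\begin{cases}
\zeta(c), & c\text{ rare},\\
\arg\min_{y\in U(c)}\|\hat T(c)-\hat\Phi(c)y\|_c, & c\text{ intermediate},\\
c, & c\text{ frequent},
\end{cases}
\]
with ties broken lexicographically. The \emph{Good-Turing rule} is $\hat\psi(i)=g(\hat\mu(W_i))$. Given a sample of fixed size $n$, we apply it to an initial segment whose length is Poisson with mean $n-n^{3/5}$, truncated at $n$.
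\end{defn}

The direction of $\hat\mu(c)$ estimates the class distribution of a symbol in cell $c$. The estimator does not depend on $G$.

\section{Oracle Convergence}\label{oracle}

We first show that the oracle gains little by looking at any symbol other than the one it must classify. By scaling, we assume in this section and the next that $\diam G\le1$.

Let $W_{-i}$ be the multiset of nonzero count vectors of the symbols other than $i$. Given all the counts, the order of the sample is uniform. Hence the conditional mean of the action of a symmetric rule $\psi$ at symbol $i$ has the form $\sigma(W_i,W_{-i})\in\conv G$, for one function $\sigma$ that does not depend on $i$. The excess risk under Poisson sampling, multiplied by $N$, is
\begin{equation}\label{loss}
L_N(\psi)=\sum_c\sum_ip_i(c)\,E\,\ell\big(u_i,\sigma(c,W_{-i})\big).
\end{equation}

Say that symbol $i$ is \emph{near} an intermediate cell $c$ if $\delta(u_i,c)^2\le r$, and \emph{far} from it otherwise. Let $I_c$ be the set of near symbols. A near symbol has $u_i\in U(c)$. It also has $|u_i|\ge k/4$, because $\sqrt{|u_i|}\ge\sqrt{k/2}-\sqrt r$. Put
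\[
\Phi(c)=\sum_{i\in I_c}p_i(c),\qquad
\mu(c)=\frac1{\Phi(c)}\sum_{i\in I_c}p_i(c)u_i\in U(c),
\]
with $\mu(c)=c$ if $\Phi(c)=0$. Put $\mu(c)=T(c)$ for rare cells and $\mu(c)=c$ for frequent cells. The \emph{ideal rule} is $\psi_N^\circ(i)=g(\mu(W_i))$.

\begin{prop}\label{oracleprop}
For every $P$, every $N\in[n/2,2n]$, and every symmetric rule $\psi$,
\[
L_N(\psi_N^\circ)\le L_N(\psi)+CN\rho .
\]
\end{prop}

In the rare cells this will follow from concentration of the total probabilities. In the intermediate cells they fluctuate too much for that argument, and we show instead that a symmetric rule cannot exploit their fluctuations.

\begin{lemma}\label{rare}
If $\gamma_1$ is sufficiently small given $A$, and $\gamma_2$ is sufficiently small, then
\[
\sum_{c\text{ rare}}\big(E\|\xi(c)-T(c)\|+E\|\zeta(c)-T(c)\|\big)\le CN\rho .
\]
\end{lemma}
\begin{pf}
There are $\binom{k_*+d}{d}$ rare cells, and we claim that this is at most $n^{1/4}$. We use $\log\binom{a+b}{a}\le a\log(e(1+b/a))$, whose right side increases in $a$. If $d\le\gamma_1\log n$, the logarithm of the number of rare cells is at most
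\[
\gamma_1\log\big(e(1+301A/\gamma_1)\big)\log n.
\]
Otherwise put $y=\log(2+d/\log n)$ and $a=\gamma_2(\log n)/y\ge k_*$. Then $d/a\le e^{2y}/\gamma_2$, so the logarithm is at most $C\gamma_2\log(e/\gamma_2)\log n$. The claim follows for small $\gamma_1$ and $\gamma_2$.

By independence and~(\ref{shift}),
\[
\Var\xi_l(c)\le(c_l+1)T_l(c+e_l),\qquad\Var\zeta_l(c)\le(c_l+1)T_l(c).
\]
Since $\sum_{c,l}T_l(c)=N$, the Cauchy-Schwarz inequality bounds the sum in the lemma by $2\sqrt{n^{1/4}(k_*+1)N}=o(n^{2/3})$.
\end{pf}

Now fix a shell. We write $M$ for any quantity of the form $(Cr/d)^{Cd}$, where $C$ does not depend on $A,\gamma_0,\gamma_1,\gamma_2$. Such a quantity absorbs $C^d$, fixed powers of $d$ and $r$, and fixed powers of itself. Let
\[
V=(k/d)^{(d-1)/2},\qquad
\varepsilon_j=\sqrt{NV}+\sqrt k\,V+e^{-r/16}N/\sqrt k .
\]
Every error arising in shell $j$ will be bounded by $M\varepsilon_j$. The next lemma shows that this suffices.

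\begin{lemma}\label{budget}
Given the constant in $M$, one can choose $A$ and then $\gamma_0$ so that $\sum_jM\varepsilon_j\le CN\rho$.
\end{lemma}
\begin{pf}
Since $r/d\ge A$, taking $A$ large gives $Me^{-r/16}\le e^{-r/32}\le e^{-j}$. The third terms therefore sum to at most $CN/\sqrt\Lambda$.

By the definition of $\Lambda$,
\[
M^2V\le\big(CA(1+j)\big)^{Cd}\,2^{-j(d-1)/2}\,\gamma_0^{(d+1)/2}\,\frac{dn}{\Lambda}.
\]
Here $(d-1)/2\ge d/8+1/4$, and $(1+j)^C2^{-j/8}$ is bounded in $j$. For small $\gamma_0$ we thus have $M^2V\le2^{-j/4}n/\Lambda$, for all $j$ and $d$. Since $k\le\Lambda$, the first two terms also sum to at most $CN/\sqrt\Lambda$. Finally, $\Lambda=\gamma_0/\rho^2$ whenever shells exist.
\end{pf}

We shall use two elementary bounds. For $y\in\R_+^d$ and $0<\alpha\le1$,
\begin{equation}\label{gauss}
\sum_{c\in\mathbb Z_+^d}\frac{e^{-\alpha\delta(c,y)^2}}{v(c)}\le\Big(\frac C{\sqrt\alpha}\Big)^d,
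\qquad
\int e^{-\alpha Q_y(t)}dt\le\Big(\frac C{\sqrt\alpha}\Big)^d\frac1{v(y)} .
\end{equation}
Both factor over the coordinates. For the first, group the integers $x$ by the value of $\lfloor\sqrt x\rfloor$, and note that $(1+x)^{-1/2}$ sums to at most $3$ over each group. For the second, use $\sin^2(t/2)\ge t^2/\pi^2$ on $[-\pi,\pi]$.

Also, $|u_l-c_l|\le\delta(u,c)(2\sqrt{c_l}+\delta(u,c))$. Hence for $u\in\R_+^d$ and $y\in U(c)$,
\begin{equation}\label{boxdist}
\|u-y\|_c\le2+\delta(u,c)^2 .
\end{equation}
When $\delta(u,c)^2>r$, we bound the right side by
\begin{equation}\label{farexp}
2+\delta(u,c)^2\le Ce^{-r/16}e^{\delta(u,c)^2/8}.
\end{equation}

\begin{lemma}\label{far}
We have
\begin{equation}\label{tail}
\sum_iE\big[e^{\delta(W_i,u_i)^2/4}\,1(|W_i|>k/4)\big]\le C^dN/k .
\end{equation}
Consequently, with $c$ ranging over the shell,
\[
\sum_c\sum_{i\notin I_c}p_i(c)\sup_{y\in U(c)}\ell(u_i,g(y))\le M\varepsilon_j .
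\]
\end{lemma}
\begin{pf}
The Chernoff exponent of a Poisson variable $X$ with mean $u$ satisfies
\[
x\log(x/u)+u-x\ge(\sqrt x-\sqrt u)^2.
\]
Thus each tail of $\sqrt X-\sqrt u$ beyond $s$ has probability at most $e^{-s^2}$. It follows that $Ee^{\delta(W_i,u_i)^2/2}\le3^d$. Since $\delta(w+e_l,u)^2\le2\delta(w,u)^2+2$, equation~(\ref{shift}) gives
\[
E\big[|W_i|e^{\delta(W_i,u_i)^2/4}\big]
=\sum_lu_{il}\,Ee^{\delta(W_i+e_l,u_i)^2/4}\le2\cdot3^d|u_i| .
\]
This implies~(\ref{tail}).

For a far symbol, (\ref{lip}), (\ref{boxdist}), and~(\ref{farexp}) give
\[
\ell(u_i,g(y))\le\|b\|\,\|u_i-y\|_c\le M\sqrt k\,e^{-r/16}e^{\delta(u_i,c)^2/8}.
\]
Multiply by $p_i(c)$, sum, and apply~(\ref{tail}).
\end{pf}

The importance of the decision in cell $c$ is measured by the second difference
\[
\omega(c):=\sum_l\big[F(c+2db_le_l)+F(c-2db_le_l)-2F(c)\big].
\]
In classification, $\omega(c)$ vanishes away from the decision boundaries. Call $g\in\conv G$ \emph{plausible} for $c$ if $\ip{g-g(c)}{y}\ge0$ for some $y\in U(c)$. In particular, $g(y)$ is plausible whenever $y\in U(c)$.

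\begin{lemma}\label{curv}
If $g$ is plausible for $c$ and $h=g-g(c)$, then $\sum_lb_l|h_l|\le\omega(c)$. Moreover, over the shell,
\[
\max_c\omega(c)\le M\sqrt k,\qquad
\sum_c\frac{\omega(c)}{v(c)}\le M\sqrt k\,V,\qquad
\sum_c\frac{\omega(c)^2}{v(c)}\le MkV .
\]
\end{lemma}
\begin{pf}
The function $\ell(\cdot,g(c))$ is convex and nonnegative, and its values at the $2d$ points $c\pm2db_le_l$ sum to $\omega(c)$. It is therefore at most $\omega(c)$ on their convex hull, which contains every $y'$ with $\|y'-c\|_c\le2$. Choose $y\in U(c)$ with $\ip hy\ge0$, and let $y'_l=y_l+b_l\,\mathrm{sgn}(h_l)$. Then
\[
\sum_lb_l|h_l|\le\ip h{y'}\le\ell(y',g(c))\le\omega(c).
\]

Next, regard $F$ as a function of its $l$th coordinate, with the others fixed. It is convex, and its slopes lie in an interval of length one. Its second derivative is thus a measure $\nu$ of mass at most one. With $a=6dr\sqrt{1+k}$, the $l$th term of $\omega(c)$ is at most
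\[
6dr\sqrt{1+c_l}\;\nu([c_l-a,c_l+a]).
\]
This proves the bound on $\max_c\omega(c)$. Dividing the last display by $\sqrt{1+c_l}$ and summing over $c_l$ gives at most $6dr(2a+1)\le M\sqrt k$.

The other $d-1$ coordinates form a vector $c'$ with $|c'|\le k$. Applying~(\ref{gauss}) in dimension $d-1$, with $y=0$ and $\alpha=d/k$, gives $\sum_{c'}1/v(c')\le C^dV$. Summing over $l$ proves the second bound. The third follows from the first two.
\end{pf}

The next lemma is where symmetry enters. It says that the counts of the other symbols carry little information about which symbol has landed in a given cell.

\begin{lemma}\label{swap}
Let $h$ be an $\R^d$-valued function of finite multisets of nonzero cells such that $\sum_lb_l|h_l|\le\omega(c)$ everywhere. Then
\[
\Big|\sum_{i\in I_c}p_i(c)\ip{Eh(W_{-i})}{u_i-\mu(c)}\Big|
\le M\omega(c)\sqrt{\Phi(c)/v(c)} .
\]
The right side sums to at most $M\varepsilon_j$ over the shell.
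\end{lemma}
\begin{pf}
We may assume $\Phi(c)>0$. Below, $i$ and $i'$ range over the finitely many near symbols that give $c$ positive probability. Let $\theta_i=p_i(c)/\Phi(c)$. Fix $l$, and put $f=b_lh_l$ and $s_i=Ef(W_{-i})$.

For $i\ne i'$, delete symbols $i$ and $i'$ from the sample and insert one symbol with count vector $w$. Let $f_{ii'}(w)$ be the mean of $f$ on the resulting multiset. Then
\[
f_{ii'}=f_{i'i},\qquad f_{ii'}(W_i)=E[f(W_{-i'})\mid W_i].
\]
For fixed $i'$, the variables $f_{ii'}(W_i)-s_{i'}$ are the projections of $f(W_{-i'})$ onto the spaces of centered functions of the $W_i$. These spaces are mutually orthogonal, so Bessel's inequality gives
\[
\sum_{i\ne i'}\sum_wp_i(w)\big(f_{ii'}(w)-s_{i'}\big)^2\le\omega(c)^2 .
\]
Average this over $i'$ with weights $\theta_{i'}$, and do the same with $i$ and $i'$ exchanged. For every $w$ we have
\[
(s_i-s_{i'})^2\le2(f_{ii'}(w)-s_{i'})^2+2(f_{ii'}(w)-s_i)^2,
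\]
and therefore
\begin{equation}\label{energy}
\sum_{i,i'}(s_i-s_{i'})^2\sum_w\min\{\theta_{i'}p_i(w),\theta_ip_{i'}(w)\}\le4\omega(c)^2 .
\end{equation}
The inner sum equals $\theta_i\theta_{i'}\Phi(c)\,O_{ii'}$, where
\[
O_{ii'}=\sum_w\min\Big\{\frac{p_i(w)}{p_i(c)},\frac{p_{i'}(w)}{p_{i'}(c)}\Big\}.
\]

We claim that $O_{ii'}\ge v(c)/M$. A minimum of products is at least the product of the minima, so $O_{ii'}$ is at least the product of the $d$ corresponding one-dimensional sums. Let $\eta_l$ be the larger of $|\sqrt{u_{il}}-\sqrt{c_l}|$ and $|\sqrt{u_{i'l}}-\sqrt{c_l}|$. We show that the $l$th sum is at least $\sqrt{1+c_l}/(C(1+\eta_l))$.

If $\sqrt{c_l}\le2(1+\eta_l)$, the term $w_l=c_l$, which equals one, suffices. Otherwise, take $w_l=c_l+x$ with $0\le x\le\sqrt{c_l}/(1+\eta_l)$. For $u\in\{u_{il},u_{i'l}\}$ we have
\[
u\ge c_l(1-\eta_l/\sqrt{c_l})^2\ge c_le^{-3\eta_l/\sqrt{c_l}}.
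\]
The ratio of Poisson probabilities is then at least
\[
\Big(\frac u{c_l+x}\Big)^x\ge\exp\Big(-\frac{3x\eta_l}{\sqrt{c_l}}-\frac{x^2}{c_l}\Big)\ge e^{-4},
\]
and these terms suffice. Since $\sum_l\eta_l^2\le2r$, the inequality of arithmetic and geometric means gives $\prod_l(1+\eta_l)\le(1+\sqrt{2r/d})^d$. This proves the claim.

Let $\bar s=\sum_i\theta_is_i$. The claim and~(\ref{energy}) yield
\[
\sum_i\theta_i(s_i-\bar s)^2\le\frac{M\omega(c)^2}{\Phi(c)v(c)}.
\]
The numbers $(u_{il}-\mu_l(c))/b_l$ lie in $[-2,2]$ and have mean zero under $\theta$. Hence
\[
\Big|\sum_ip_i(c)\,s_i\,\frac{u_{il}-\mu_l(c)}{b_l}\Big|
\le2\Phi(c)\sum_i\theta_i|s_i-\bar s|
\le M\omega(c)\sqrt{\Phi(c)/v(c)} .
\]
Summing over $l$ proves the first assertion. The second follows from the Cauchy-Schwarz inequality, Lemma~\ref{curv}, and the bound $\sum_c\Phi(c)\le\sum_i\Pr(|W_i|>k/2)\le2N/k$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{oracleprop}]
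We bound the contributions to $L_N(\psi_N^\circ)-L_N(\psi)$ in the decomposition~(\ref{loss}).

Consider first a rare cell $c$. All symbols with $W_i=c$ have the same multiset $W_{-i}$, and hence the same mean action $\sigma$. Since $g(T(c))$ is optimal at $T(c)$, the cell contributes
\[
E\ip{\sigma-g(T(c))}{\xi(c)}\le E\|\xi(c)-T(c)\|.
\]
These terms are controlled by Lemma~\ref{rare}.

In the frequent cells we discard the nonnegative loss of $\psi$. We have $E\|W_i-u_i\|^2=|u_i|$ and, by Markov's inequality, $\Pr(W_i\text{ is frequent})\le C\rho^2|u_i|$. By~(\ref{lip}) and the Cauchy-Schwarz inequality, these cells contribute at most
\[
\sum_iE\big[\|W_i-u_i\|\,1(W_i\text{ is frequent})\big]\le CN\rho .
\]

In shell $j$, the far symbols contribute at most $M\varepsilon_j$ by Lemma~\ref{far}. For the near symbols, fix $c$ and write $\mu=\mu(c)$ and $h^\circ=g(\mu)-g(c)$. Let $h=\sigma(c,\cdot)-g(c)$ when $\sigma(c,\cdot)$ is plausible, and let $h=0$ otherwise. In both cases $\ip{\sigma-g(c)}{u_i}\le\ip h{u_i}$ for all $i\in I_c$. Since $\sum_{i\in I_c}p_i(c)(u_i-\mu)=0$, the near symbols contribute at most
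\begin{equation}\label{split}
\sum_{i\in I_c}p_i(c)\ip{Eh(W_{-i})-h^\circ}{u_i}
=\sum_{i\in I_c}p_i(c)\ip{Eh(W_{-i})}{u_i-\mu}
+\sum_{i\in I_c}p_i(c)\ip{Eh(W_{-i})-h^\circ}{\mu}.
\end{equation}
The last sum is nonpositive, because $g(\mu)$ is optimal at $\mu$. By Lemmas~\ref{curv} and~\ref{swap}, the other sum on the right totals at most $M\varepsilon_j$ over the shell. Lemma~\ref{budget} completes the proof.
\end{pf}

\section{Competitive Optimality}\label{upper}

The ideal rule depends on $P$. We now show that the Good-Turing rule, which does not, is nearly as good.

\begin{prop}\label{GTprop}
For every $P$ and every $N\in[n/2,2n]$,
\[
L_N(\hat\psi)\le L_N(\psi_N^\circ)+CN\rho .
\]
\end{prop}

The two propositions give the upper bound on the regret.

\begin{theorem}\label{main}
There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$, all $d\ge2$, all $P$, and all compact $G\subset\R^d$, the Good-Turing rule satisfies
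\[
\cE_n(\hat\psi,P)-\cE_n^*(P)\le C\,(\diam G)\,\rho(n,d).
\]
\end{theorem}
\begin{pf}
Assume $\diam G\le1$. Let $N_\pm=n\pm n^{3/5}$, and hold the rule $\psi^\circ=\psi^\circ_{N_+}$ fixed. We first show that its excess risk varies slowly with $N$.

By~(\ref{lip}), $\ell(c,g(\mu(c)))$ is at most $|c|\le\sqrt{k_*|c|}$ in a rare cell. It is at most $\|b\|=3r\sqrt{d+|c|}$ in an intermediate cell, and it is zero in a frequent cell. So for every $N$,
\[
\ell(u_i,\psi^\circ(i))\le\|W_i-u_i\|+C\sqrt{|W_i|}\log n .
\]
The second moment of the right side is at most $C|u_i|\log^2n$. The derivative of $p_i(c)$ with respect to $\log N$ is $(|c|-|u_i|)p_i(c)$, while $\ell(u_i,g)/N$ does not depend on $N$. Hence
\[
\Big|\frac{\partial}{\partial\log N}\frac{L_N(\psi^\circ)}N\Big|
\le\frac1N\sum_iE\Big[\ell(u_i,\psi^\circ(i))\,\big||W_i|-|u_i|\big|\Big]\le C\log n .
\]
Between $N_-$ and $N_+$, the excess risk of $\psi^\circ$ therefore changes by at most $Cn^{-2/5}\log n\le C\rho$.

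Now let $\psi$ be a symmetric rule for $n$ pairs. Extend it to samples of any size by using the first $n$ pairs, or a fixed action if there are fewer. A Poisson variable with mean $N_+$ is below $n$ with probability at most $e^{-n^{1/5}/5}$. The same bound holds for a Poisson variable with mean $N_-$ to exceed $n$. Since excess risks are at most one,
\begin{align*}
\cE_n(\hat\psi,P)
&\le\frac{L_{N_-}(\hat\psi)}{N_-}+C\rho
\le\frac{L_{N_-}(\psi^\circ)}{N_-}+C\rho
\le\frac{L_{N_+}(\psi^\circ)}{N_+}+C\rho\\
&\le\frac{L_{N_+}(\psi)}{N_+}+C\rho
\le\cE_n(\psi,P)+C\rho .
\end{align*}
The second inequality uses Proposition~\ref{GTprop} at $N_-$, followed by Proposition~\ref{oracleprop} at $N_-$ for the symmetric rule $\psi^\circ$. The fourth uses Proposition~\ref{oracleprop} at $N_+$.
\end{pf}

To prove Proposition~\ref{GTprop}, fix a shell. For each of its cells, define the errors
\[
Z_0(c)=\hat\Phi(c)-\Phi(c),\qquad
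Z_l(c)=\frac{\hat T_l(c)-\hat\Phi(c)\mu_l(c)}{b_l}\quad(1\le l\le d).
\]
Up to an additive constant, $Z_l(c)$ equals $\sum_i\kappa_{c,l}(W_i)$, where
\[
\kappa_{c,0}(w)=K_c(w-c),\qquad
\kappa_{c,l}(w)=\frac{w_lK_c(w-c-e_l)-\mu_l(c)K_c(w-c)}{b_l}.
\]
We bound the means of these errors and then their fluctuations.

Both steps use the decay of the kernel. By~(\ref{gauss}) with $\alpha=d/r$, the measure of $\Omega_c$ is at most $M/v(c)$. For $0\le x\le m$ with $m\ge1$,
\[
\frac{\binom{2m}{m+x}}{\binom{2m}m}=\prod_{s=1}^x\Big(1-\frac{2s-1}{m+s}\Big)\le e^{-x^2/(2m)} .
\]
Since $(w_l-c_l)^2\ge c_l(\sqrt{w_l}-\sqrt{c_l})^2$, it follows that
\begin{equation}\label{decay}
B_c(w-c)\le e^{-\delta(w,c)^2},\qquad
|K_c(w-c)|\le\frac M{v(c)}e^{-\delta(w,c)^2}\,1(|w|>k/4).
\end{equation}

\begin{lemma}\label{mean}
For $0\le l\le d$, with $c$ ranging over the shell,
\[
\sum_c|EZ_l(c)|\le Me^{-r/16}N/k .
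\]
\end{lemma}
\begin{pf}
Let $\beta_i(c)=EK_c(W_i-c)-p_i(c)1(i\in I_c)$. By~(\ref{shift}) and the definition of $\mu(c)$,
\[
EZ_0(c)=\sum_i\beta_i(c),\qquad
EZ_l(c)=\sum_i\frac{u_{il}-\mu_l(c)}{b_l}\,\beta_i(c)\quad(l\ge1).
\]
In view of~(\ref{boxdist}), it suffices to bound $\sum_{c,i}(2+\delta(u_i,c)^2)|\beta_i(c)|$.

Suppose first that $i$ is far from $c$. Use~(\ref{farexp}), (\ref{decay}), and $\delta(u_i,c)^2\le2\delta(u_i,W_i)^2+2\delta(W_i,c)^2$. The summand is then at most
\[
Me^{-r/16}\,E\Big[e^{\delta(W_i,u_i)^2/4}\,1(|W_i|>k/4)\,\frac{e^{-3\delta(W_i,c)^2/4}}{v(c)}\Big].
\]
Sum over $c$ using~(\ref{gauss}), and then over $i$ using~(\ref{tail}). The result is at most $Me^{-r/16}N/k$.

For near symbols we use the Fourier transform. Let $\tau$ be a random point of the torus with density proportional to $\prod_l\cos^{2m_l}(t_l/2)$. Then $B_c(x)=Ee^{\ii\ip\tau x}$, so
\[
K_c(x)=\int H(t)e^{\ii\ip tx}dt,\qquad H(t)=\Pr(t-\tau\in\Omega_c).
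\]
The characteristic function of $W_i$ has modulus $e^{-2Q_{u_i}(t)}$. Fourier inversion therefore gives
\[
|\beta_i(c)|\le\int(1-H(t))\,e^{-2Q_{u_i}(t)}dt .
\]

Since $4^{-m}\binom{2m}m\ge1/(2\sqrt{1+m})$, the density of $\tau$ is at most $C^dv(c)e^{-Q_c(t)/2}$. By~(\ref{gauss}), $\Pr(Q_c(\tau)>r)\le C^de^{-r/4}$. The function $\sqrt{Q_c}$ is even and subadditive on the torus, so
\[
1-H(t)\le C^de^{-r/4}\quad\text{when }Q_c(t)\le4r.
\]
When $Q_c(t)>4r$ we have $Q_{u_i}(t)\ge r$, because $|\sqrt{Q_{u_i}}-\sqrt{Q_c}|\le\delta(u_i,c)\le\sqrt r$. Combining the two cases,
\[
|\beta_i(c)|\le C^de^{-r/4}\int e^{-Q_{u_i}(t)}dt
\le\frac{C^de^{-r/4}}{v(u_i)}\le\frac{Me^{-r/4}}{v(c)} .
\]
The last step uses $v(c)\le v(u_i)\prod_l(1+|\sqrt{u_{il}}-\sqrt{c_l}|)\le Mv(u_i)$.

For fixed $i$, the sum of $1/v(c)$ over the cells near $i$ is at most $M$, by~(\ref{gauss}) with $\alpha=d/r$. At most $4N/k$ symbols are near some cell of the shell, and for them the weight $2+\delta(u_i,c)^2$ is at most $2+r$. The near symbols thus contribute at most $Me^{-r/4}N/k$.
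\end{pf}

\begin{lemma}\label{conc}
For $0\le l\le d$, with $c$ ranging over the shell,
\[
\sup_w|\kappa_{c,l}(w)|\le M/v(c),\qquad\sum_cv(c)\Var Z_l(c)\le MN/k .
\]
\end{lemma}
\begin{pf}
It suffices to show that
\begin{equation}\label{kappa}
|\kappa_{c,l}(w)|\le\frac M{v(c)}e^{-\delta(w,c)^2/4}\,1(|w|>k/4).
\end{equation}
Indeed, $\Var Z_l(c)\le\sum_iE\kappa_{c,l}(W_i)^2$, so the variance bound then follows from~(\ref{gauss}) and $\sum_i\Pr(|W_i|>k/4)\le4N/k$.

For $l=0$, (\ref{kappa}) is contained in~(\ref{decay}). Let $l\ge1$, $x=w-c$, and $\delta=\delta(w,c)$. We may assume that $B_c(x)$ or $B_c(x-e_l)$ is nonzero. Then
\[
|w|>k/4,\qquad w_l\le2(1+c_l),\qquad|x_l|\le3\delta\sqrt{1+c_l}.
\]
A shift by $e_l$ changes $\delta$ by at most one, so~(\ref{decay}) gives $B_c(x)+B_c(x-e_l)\le Ce^{-\delta^2/2}$.

The recursion for binomial coefficients yields
\[
(2m_l+1)\big(B_c(x-e_l)-B_c(x)\big)=(2x_l-1)\big(B_c(x-e_l)+B_c(x)\big).
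\]
On $\Omega_c$ we have $|e^{-\ii t_l}-1|\le C\sqrt{r/(1+c_l)}$, so
\[
|\Gamma_c(x-e_l)-\Gamma_c(x)|\le\frac M{v(c)\sqrt{1+c_l}}.
\]
Together with $|\Gamma_c|\le M/v(c)$, these two facts give
\[
|K_c(x-e_l)-K_c(x)|\le\frac{M(1+\delta)e^{-\delta^2/2}}{v(c)\sqrt{1+c_l}} .
\]
Finally, write
\[
\kappa_{c,l}(w)=\frac{w_l}{b_l}\big(K_c(x-e_l)-K_c(x)\big)+\frac{w_l-\mu_l(c)}{b_l}K_c(x).
\]
Since $w_l/b_l\le\sqrt{1+c_l}$ and $|w_l-\mu_l(c)|/b_l\le1+\delta$, we obtain~(\ref{kappa}).
\end{pf}

\begin{pf}[Proof of Proposition~\ref{GTprop}]
The rule $\hat\psi$ is symmetric, so we may again use~(\ref{loss}) to decompose $L_N(\hat\psi)-L_N(\psi_N^\circ)$. The two rules agree in frequent cells. A rare cell contributes
\[
E\ip{g(T(c))-g(\zeta(c))}{\xi(c)}\le E\|\xi(c)-\zeta(c)\|,
\]
which is controlled by Lemma~\ref{rare}. In shell $j$, the far symbols contribute at most $M\varepsilon_j$ by Lemma~\ref{far}, because $\hat\mu(c)\in U(c)$.

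Fix $c$ in the shell, and suppress it from the notation where convenient. Let $h(W_{-i})$ be the value of $g(\hat\mu)-g(c)$ when $W_i=c$. Both $g(\hat\mu)$ and $g(\mu)$ are plausible. The contribution of the near symbols is the negative of~(\ref{split}) for this $h$. The first sum on the right of~(\ref{split}) is controlled by Lemma~\ref{swap}, as before.

For the second sum, the optimality of $g(\hat\mu)$ at $\hat\mu$ and Lemma~\ref{curv} give
\[
\ip{h^\circ-h}{\mu}\le\ip{h^\circ-h}{\mu-\hat\mu}\le2\omega(c)\|\mu-\hat\mu\|_c .
\]
Since $\mu$ and $\hat\mu$ both lie in $U(c)$, the minimizing property of $\hat\mu$ gives
\[
\Phi\,\|\mu-\hat\mu\|_c
\le2|\hat\Phi-\Phi|+\|\hat\Phi\mu-\hat\Phi\hat\mu\|_c
\le2|\hat\Phi-\Phi|+2\|\hat T-\hat\Phi\mu\|_c
\le2\sum_{l=0}^d|Z_l(c)| .
\]
The weights $p_i(c)$ in~(\ref{split}) add up to $\Phi$. Setting $W_i=c$ changes $Z_l(c)$ by at most $2\sup|\kappa_{c,l}|$. Over the whole shell, the second sum therefore contributes at most
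\[
4\sum_{l=0}^d\sum_c\omega(c)\Big(|EZ_l(c)|+\sqrt{\Var Z_l(c)}+\frac M{v(c)}\Big).
\]
By Lemmas~\ref{curv} and~\ref{mean}, the first terms total at most $Me^{-r/16}N/\sqrt k$. By the Cauchy-Schwarz inequality and Lemmas~\ref{curv} and~\ref{conc}, the second terms total at most $M\sqrt{kV}\sqrt{N/k}$. The third terms total at most $M\sqrt k\,V$. The shell thus contributes at most $M\varepsilon_j$, and Lemma~\ref{budget} applies.
\end{pf}

\section{The Converse}\label{lower}

No rule improves on the order in Theorem~\ref{main}, whether or not it estimates the shadow.

\begin{theorem}\label{converse}
(a) There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$ and $d\ge2$, the minimax regret of classification satisfies
\[
\rho(n,d)/C\le R_n(\{e_1,\ldots,e_d\})\le C\rho(n,d).
\]
(b) Fix $d$ and a finite set $G\subset\R^d$ in which no single action is optimal for all class distributions. Then $R_n(G)=\Theta(n^{-1/(d+1)})$, with constants depending on $G$.
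\end{theorem}

The upper bounds follow from Theorem~\ref{main}. For the lower bounds we place the symbols on a decision boundary, so that their mean counts form a code for the Poisson channel. Each symbol is then moved slightly to one side. The oracle can decode a symbol from its counts and look up the side, whereas a rule that does not know the shadow has to detect the displacement. In this section $\Lambda$ is a free parameter.

\begin{lemma}\label{code}
Let $1\le\Lambda\le n/24$ and $J=2\lfloor n/(24\Lambda)\rfloor$. Suppose that $a_1,\ldots,a_J\in\R_+^d$, $z\in\R^d$, and $g_+,g_-\in G$ satisfy the following conditions.
\begin{enumerate}
\item For each $i$, we have $2\Lambda\le|a_i|\le6\Lambda$, $a_i\pm z\in\R_+^d$, and $\delta(a_i\pm z,a_i)\le1/100$.
\item For each $i$, the action $g_+$ is optimal at $a_i$ and $a_i+z$, and $g_-$ is optimal at $a_i$ and $a_i-z$.
\item Some decoder recovers $i$ from a Poisson vector with mean $a_i$, with error probability at most $1/10$ on average over $i$.
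\end{enumerate}
Then, with $\beta=\ip{g_+-g_-}{z}$,
\[
R_n(G)\ge\frac\beta{20\Lambda}-2(\diam G)e^{-n/12}.
\]
\end{lemma}
\begin{pf}
Let $s_1,s_3,\ldots,s_{J-1}$ be independent uniform signs, and let $s_{2i}=-s_{2i-1}$. Put $S=\sum_i|a_i|$, which lies in $[n/12,n/2]$. The rows $P(i,\cdot)=(a_i+s_iz)/S$ form a probability distribution.

Poisson vectors with means $y$ and $y'$ have Bhattacharyya coefficient $e^{-\delta(y,y')^2/2}$. Their total variation distance is therefore at most $\delta(y,y')$.

We may restrict the oracle to a Poisson sample of mean size $S$, and grant the competing rule a Poisson sample of mean size $2n$. By the Poisson tail bound in the proof of Lemma~\ref{far}, each change costs at most $(\diam G)e^{-n/12}$.

Let the oracle decode an index $\hat\imath$ from the counts of the new symbol, and play $g_+$ or $g_-$ according to $s_{\hat\imath}$. This rule is symmetric. Its average decoding error is at most $0.11$, by conditions 1 and 3. By condition 2, the loss $\ell(a_i+s_iz,\cdot)$ is zero when the sign is right and $\beta$ when it is wrong. Its excess risk is thus at most $0.11J\beta/S$.

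For any action $g$,
\[
\ell(a_i+z,g)+\ell(a_i-z,g)\ge F(a_i+z)+F(a_i-z)-2F(a_i)=\beta .
\]
Reversing one of the independent signs changes two rows. Since $2n/S\le24$, it changes the law of the competing rule's sample by at most $0.02\sqrt{48}<0.14$ in total variation. Averaged over the signs, that rule's expected loss at each symbol is therefore at least $0.86\,\beta/2$.

The average difference of the excess risks is at least $0.32J\beta/S$. This is at least $\beta/(20\Lambda)$, because $S\le6\Lambda J$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{converse}]
(a) Take $g_+=e_1$, $g_-=e_2$, and $z=(\sqrt\Lambda/200)(e_1-e_2)$. Conditions 1 and 2 hold whenever
\[
a_{i1}=a_{i2}\in[\Lambda,\tfrac52\Lambda],\qquad\sum_{l\ge3}a_{il}\le\Lambda .
\]
Since $\beta=\sqrt\Lambda/100$, it suffices to satisfy condition 3 with such vectors for some $\Lambda\le C/\rho^2$. We draw the vectors independently at random and bound the expected decoding error by $1/10$. Some realization then satisfies condition 3.

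First suppose that $d\le\log n$, and let $\Lambda=10dn^{2/(d+1)}$. Draw
\[
x_i=\big(\sqrt{2a_{i1}},\sqrt{a_{i3}},\ldots,\sqrt{a_{id}}\big)
\]
uniformly from the cube $(\sqrt{2\Lambda},0,\ldots,0)+[0,\sqrt{\Lambda/d}]^{d-1}$. Then $\delta(a_i,a_{i'})=\|x_i-x_{i'}\|$. By the Bhattacharyya bound, maximum likelihood decoding has expected error at most
\[
J\,Ee^{-\|x_1-x_2\|^2/2}\le\frac n\Lambda\Big(\frac{2\pi d}\Lambda\Big)^{(d-1)/2}\le\frac1{10d}.
\]

If $\log n<d\le e^6\log n$, use the same construction on the first $\lfloor\log n\rfloor$ classes. It has $\Lambda\le10e^2\log n\le C/\rho^2$.

Finally, suppose that $y=\log(d/\log n)>6$. Let
\[
m=\lceil6(\log n)/y\rceil,\qquad q=\lfloor(d-2)/m\rfloor,\qquad\Lambda=4m .
\]
Then $m\le2\log n$, $q\ge e^{y}/4\ge e^{y/2}$, and $\Lambda\le C/\rho^2$. Form $m$ disjoint groups of $q$ classes from $\{3,\ldots,d\}$. Set $a_{i1}=a_{i2}=\Lambda$, give the value $4$ to one uniformly chosen class in each group, and set the remaining entries to zero.

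The decoder returns any index whose support contains all the observed classes. By Markov's inequality, at least $m/2$ of the chosen classes are observed, except with probability at most $2e^{-4}$. In that event, each wrong index is consistent with the observation with probability at most $q^{-m/2}\le n^{-3/2}$. The expected error is at most $2e^{-4}+n^{-1/2}\le1/10$.

(b) The function $F$ is convex and piecewise linear, and it is not linear on the open positive orthant. Two of its regions of linearity therefore share a face of dimension $d-1$ that meets this orthant. Choose a positive vector $y$ in the relative interior of that face, with $|y|=3$. Near $y$, the function $F$ is the maximum of $\ip{g_+}\cdot$ and $\ip{g_-}\cdot$ for two distinct actions, which tie at $y$.

Let $\epsilon>0$ be small, depending on $G$. In the hyperplane $\ip{g_+-g_-}{\cdot}=0$, take a cubic grid of spacing $16\sqrt\Lambda$. For large $\Lambda$, the number of grid points within distance $\epsilon\Lambda$ of $\Lambda y$ is at least a positive constant times $\Lambda^{(d-1)/2}$. This exceeds $J$ if $\Lambda$ is a sufficiently large multiple of $n^{2/(d+1)}$. Let the $a_i$ be $J$ of these points, and let $z=\epsilon\sqrt\Lambda(g_+-g_-)$.

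Conditions 1 and 2 hold for small $\epsilon$, because every coordinate of $y$ is positive. By Chebyshev's inequality, decoding to the nearest $a_i$ fails with probability at most $6\Lambda/(64\Lambda)<1/10$. Since $\beta=\epsilon\sqrt\Lambda\|g_+-g_-\|^2$, Lemma~\ref{code} gives a lower bound of order $\Lambda^{-1/2}$, as required.
\end{pf}

In the formulation of~\cite{AJOS}, there are two equally likely classes, and a training string of fixed length is drawn from each. Our proofs cover that model as well. With strings of length $n/2$, a Poisson sample of mean size $N$ amounts to two independent strings of Poisson length with mean $N/2$. The comparisons between fixed and Poisson sizes can then be made for each string separately, with negligible failure probabilities. Moreover, the distributions constructed in part (a) for $d=2$ have equally likely classes. The minimax regret in that model is therefore also $\Theta(n^{-1/3})$.

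\section{Smooth Losses and Strings}

Theorem~\ref{converse} gives the order of the regret for every nontrivial finite decision problem. Together with Theorem~\ref{main}, it also shows that, up to a constant factor, classification is the hardest problem of its diameter. When there is a continuum of actions and $F$ is smooth, as with the quadratic score, Theorem~\ref{main} still applies, but the converse does not. We expect the regret to be smaller in that case, and we have not determined it.

We have also treated only decisions about a single new symbol. If an entire string is to be classified, the estimation errors at its symbols interact. It would be of interest to find the regret as a function of the length of that string, and to learn whether the Good-Turing formula remains sufficient to attain it.

\begin{thebibliography}{99}

\bibitem{Good} I.~J. Good, ``The population frequencies of species and the estimation of population parameters,'' \emph{Biometrika}, vol.~40, pp.~237--264, 1953.

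\bibitem{WVK06} A.~B. Wagner, P.~Viswanath, and S.~R. Kulkarni, ``Strong consistency of the Good-Turing estimator,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2006.

\bibitem{WVK11} A.~B. Wagner, P.~Viswanath, and S.~R. Kulkarni, ``Probability estimation in the rare-events regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{Kelly} B.~G. Kelly, A.~B. Wagner, T.~Tularak, and P.~Viswanath, ``Classification of homogeneous data with large alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.

\bibitem{AJOS} J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh, ``Optimal probability estimation with applications to prediction and classification,'' in \emph{Proc. COLT}, PMLR vol.~30, 2013, pp.~764--796.

\bibitem{ADJOPS} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, S.~Pan, and A.~T. Suresh, ``Competitive classification and closeness testing,'' in \emph{Proc. COLT}, PMLR vol.~23, 2012, pp.~22.1--22.18.

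\bibitem{OS} A.~Orlitsky and A.~T. Suresh, ``Competitive distribution estimation: Why is Good-Turing good,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol.~28, 2015.

\bibitem{VV} G.~Valiant and P.~Valiant, ``Instance optimal learning of discrete distributions,'' in \emph{Proc. ACM STOC}, 2016.

\bibitem{HNSW} Y.~Han, J.~Niles-Weed, Y.~Shen, and Y.~Wu, ``Besting Good--Turing: Optimality of non-parametric maximum likelihood for distribution estimation,'' arXiv:2509.07355, 2025.

\bibitem{FOOP} M.~Falahatgar, M.~Ohannessian, A.~Orlitsky, and V.~Pichapati, ``Towards competitive $N$-gram smoothing,'' in \emph{Proc. AISTATS}, 2020.

\bibitem{Robbins} H.~Robbins, ``Asymptotically subminimax solutions of compound statistical decision problems,'' in \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 1951.

\bibitem{HR} J.~F. Hannan and H.~Robbins, ``Asymptotic solutions of the compound decision problem for two completely specified distributions,'' \emph{Ann. Math. Statist.}, vol.~26, 1955.

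\bibitem{GR} E.~Greenshtein and Y.~Ritov, ``Asymptotic efficiency of simple decisions for the compound decision problem,'' in \emph{Optimality: The Third Erich L. Lehmann Symposium}, IMS, 2009.

\bibitem{Hajek} J.~H\'ajek, ``Asymptotic normality of simple linear rank statistics under alternatives,'' \emph{Ann. Math. Statist.}, vol.~39, 1968.

\bibitem{Zhang} C.-H. Zhang, ``Empirical Bayes and compound estimation of normal means,'' \emph{Statist. Sinica}, vol.~7, 1997.

\bibitem{Omni} P.~Gopalan, A.~T. Kalai, O.~Reingold, V.~Sharan, and U.~Wieder, ``Omnipredictors,'' in \emph{Proc. ITCS}, 2022.

\end{thebibliography}

\end{document}
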